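\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\F}{\mathcal{F}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Rich flats forced by many rich hyperplanes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A hyperplane is $k$-rich for a set of $n$ points in $\R^d$ if at least $k$ of the points lie on it. Answering a question of Afshani, Pat\'akov\'a and Sharir showed that many $k$-rich hyperplanes force a $(d-2)$-flat with many points. We prove a theorem on the flats of all dimensions in which the hyperplanes intersect, and show that it is tight throughout the range of the parameters, up to a polylogarithmic factor in one endpoint case. It yields rich flats of lower dimensions, which Pat\'akov\'a and Sharir asked for, and it improves their bound polynomially in a wide range. In $\R^3$, the number of collinear points forced by $c(n^3/k^4+n/k)$ $k$-rich planes, for a large constant $c$, is $\Theta(\min\{k,\,n/k+k^2/n\})$; their bound was $\Omega(k^{1/2})$.
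\end{abstract}

\section{Introduction}

Given a set $P$ of $n$ points in $\R^d$, call a hyperplane \emph{$k$-rich} when at least $k$ of the points lie on it. Afshani asked whether having many more than $n^d/k^{d+1}+n/k$ such hyperplanes forces many points onto a flat of smaller dimension. Pat\'akov\'a and Sharir~\cite{PS} proved that it does. For $d\ge3$ and $d\le\alpha<2d-1$, they showed that if there are at least $c(n^d/k^\alpha+n/k)$ $k$-rich hyperplanes, with $c$ large, then some $(d-2)$-flat contains
\begin{equation}\label{eq:PS}
\Omega\big(k^{(2d-1-\alpha)/(d-1)}\big)
\end{equation}
points. They asked for which $k$ and $\alpha$ this is tight, and whether some variant of the hypothesis gives a rich flat of dimension below $d-2$. We address both questions with the following theorem. Implied constants depend only on the dimension, unless stated otherwise.

\begin{theorem}\label{thm:main}
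For every $d\ge2$ there are constants $\gamma,b,C>0$ with the following property. Let $P$ be a set of $n$ points in $\R^d$, let $H$ be a set of $m$ $k$-rich hyperplanes, and assume that $r:=mk/n\ge C$. For $2\le q\le d$, let $\ell_q$ be the largest number of points of $P$ in a $(d-q)$-flat that is the intersection of $q$ hyperplanes of $H$ (zero if there is no such flat). Then either $\ell_2>\gamma k$, or there is $s\in\{2,\dots,d\}$ such that
\begin{equation}\label{eq:main}
\ell_q=\Omega\left(k\left(\frac{k}{n}\,r^{1/(s-1)}\right)^{q-1}\right)\qquad\text{for all } 2\le q\le s,
\end{equation}
except that for $q=s\ge3$ the right-hand side is divided by $\log^b r$.
\end{theorem}

The bound~\eqref{eq:PS} comes from $q=2$ and the least favourable value $s=d$. The other values of $q$ give flats of every positive dimension below $d-2$.

\begin{corollary}\label{cor:low}
Let $2\le q\le d-1$ and $\alpha\ge d$. Suppose that $n$ points in $\R^d$ have at least $c\big(n^d/k^\alpha+(n/k)^{q-1}\big)$ $k$-rich hyperplanes, where $c=c(d)$ is large. Then either some $(d-2)$-flat contains $\Omega(k)$ of the points, or some $(d-q)$-flat contains $\Omega\big(k^{1-(\alpha-d)(q-1)/(d-1)}\big)$ of them.
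\end{corollary}

For $q=2$ this is the theorem of~\cite{PS}. For $\alpha=d+1$ the flat of dimension $t=d-q$ has $\Omega(k^{t/(d-1)})$ points. Moreover, $\ell_d\le1$, so the value $s=d$ is excluded when there are very many hyperplanes. This enlarges the $(d-2)$-flat.

\begin{corollary}\label{cor:big}
Let $d\ge3$ and $d\le\alpha<d+1$, or let $d=3$ and $\alpha=4$. Suppose that $n$ points in $\R^d$ have at least $c(n^d/k^\alpha+n/k)$ $k$-rich hyperplanes, where $c=c(d,\alpha)$ is large. Then some $(d-2)$-flat contains
\begin{equation}\label{eq:big}
\Omega\left(\min\left\{k,\ \big(nk^{2d-3-\alpha}\big)^{1/(d-2)}+\frac{k^2}{n}\right\}\right)
\end{equation}
of the points. For $d\ge4$ and $\alpha=d+1$ the same holds if the term $n^d/k^\alpha$ is multiplied by $\log^b(2k)$.
\end{corollary}

The quantity in~\eqref{eq:PS} is a weighted geometric mean of the two summands in~\eqref{eq:big}. Thus for $\alpha>d$ we gain a power of $k$, unless $n$ is close to $k^{(\alpha-1)/(d-1)}$, where the summands are equal.

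Each alternative of Theorem~\ref{thm:main} is attained, for all $q$ simultaneously.

\begin{theorem}\label{thm:sharp}
For every $d$ there is $c_0>0$ with the following property. Let $2\le s\le d$, $1\le k\le n$ and $r\ge1$, and put $\theta=r^{1/(s-1)}k/n$. Assume that $\theta\le c_0$, and, if $s=d$, that $k\theta^{d-1}\le c_0$. Then there are $n$ points in $\R^d$ and a set $H$ of at least $rn/k$ $k$-rich hyperplanes such that every $(d-q)$-flat lying in a hyperplane of $H$ contains $O(1+k\theta^{q-1})$ points if $2\le q\le s$, and $O(1)$ points if $q>s$. For $q\ge s$ these bounds hold for all $(d-q)$-flats.
\end{theorem}

The case $s=2$ shows that Corollary~\ref{cor:big} is tight in $\R^3$ for all $n$ and $k$, so Afshani's question is settled there up to a constant factor. It also shows that~\eqref{eq:PS} is tight at $n=\lceil k^{(\alpha-1)/(d-1)}\rceil$ for every $d$ and $\alpha$. The constructions in~\cite{PS} cover $\alpha=d+1$ and $\alpha=d=3$.

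The two theorems can also be read as a counting result. Prescribe upper bounds $\ell_q\le\lambda_q$, where $\lambda_2\le\gamma k$, $\lambda_d=1$, and $\lambda_2,\dots,\lambda_{d-1}$ exceed a suitable constant. Then the largest possible size of $H$ is between $\Omega(M)$ and $O(M\log^b n)$, where
\begin{equation}\label{eq:M}
M=\frac nk+\sum_{s=2}^d\left(\frac nk\right)^s\min_{2\le q\le s}\left(\frac{\lambda_q}{k}\right)^{(s-1)/(q-1)} .
\end{equation}

Besides~\cite{PS}, whose three-dimensional case goes back to Edelsbrunner, Guibas and Sharir~\cite{EGS}, the closest earlier result is the bound of Elekes and T\'oth~\cite{ET} on nondegenerate hyperplanes (Theorem~\ref{thm:ET} below), extended by Do~\cite{Do1} and Lund~\cite{Lund}. It already gives~\eqref{eq:big} when $n\ge k^{\alpha-d+1}$. The leading terms of~\cite{PS} and~\cite{ET} appear in~\eqref{eq:M} as $(s,q)=(d,2)$ and $(d,d)$. The intermediate exponents are those that Fox, Pach, Sheffer, Suk and Zahl~\cite{FPSSZ} obtain when \emph{any} $q$ hyperplanes share boundedly many points. In our problem $q$ dependent hyperplanes may share as many as $\gamma k$ points, and this is the main difficulty. For spheres in $\R^3$ and $\R^4$, Apfelbaum and Sharir~\cite{ApS} and Do~\cite{Do2} met a similar difficulty by combining a space decomposition with a separate count of degenerate objects, and we follow this general idea. Our construction adapts the lattice examples of Brass and Knauer~\cite{BK}. It lifts subspace evasive sets from a finite field as in~\cite{BHPT,BCV,ST}, and uses the polynomials of Dvir and Lovett~\cite{DL}.

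\section{Proof of Theorem \ref{thm:main}}

\paragraph*{Overview of the proof}
We use induction on $d$ and work in the dual space, where $H$ becomes a point set $X$. The number $s$ is the typical rank of the set of points on a dual hyperplane, and we project to $\R^s$. There we split $X$ by nested cuttings and follow each incidence down the hierarchy. If the hyperplane still contains $q$ independent points of the last part, a direct count bounds the number of incidences in terms of $\ell_q$. Otherwise, at some level, its points collapse onto a flat of smaller dimension. We count those flats by the induction hypothesis, and extend them to $q$ independent points one level higher.

\medskip
The \emph{rank} of a finite point set is the size of its largest affinely independent subset. A nonempty set $Y$ is \emph{$\beta$-spread} if each of its subsets of smaller rank has at most $\beta|Y|$ points. A single point is $\beta$-spread for every $\beta$.

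\begin{lemma}\label{lem:core}
Let $0<\beta<1$ and let $Y$ be a nonempty set of rank at most $j$. There is a flat $\Lambda$, spanned by points of $Y$, such that $Y\cap\Lambda$ is $\beta$-spread and $|Y\cap\Lambda|\ge\beta^{j-1}|Y|$.
\end{lemma}

\begin{proof}
If $Y$ is not $\beta$-spread, intersect it with the affine hull of a subset of smaller rank with more than $\beta|Y|$ points, and repeat. This stops within $j-1$ steps.
\end{proof}

For a finite set $Z\subset\R^d$ and $1\le j\le d$, a generic linear map to $\R^j$ preserves the affine independence of any $j+1$ or fewer points of $Z$. It is thus injective on $Z$, and takes a subset of rank $t$ to a set of rank $\min\{t,j+1\}$. We call it a \emph{generic projection}.

\begin{theorem}[Elekes and T\'oth~\cite{ET}; Szemer\'edi and Trotter~\cite{SzT} for $d=2$]\label{thm:ET}
For every $d\ge2$ there is $0<\beta_d<1$ such that, for any set $P$ of $n$ points in $\R^d$, the number of $k$-rich hyperplanes $h$ for which $P\cap h$ is $\beta_d$-spread of rank $d$ is $O(n^d/k^{d+1}+n^{d-1}/k^{d-1})$.
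\end{theorem}

The induction hypothesis enters through the next lemma.

\begin{lemma}\label{lem:flats}
Let $j\ge1$, and if $j\ge2$ assume that Theorem~\ref{thm:main} holds in $\R^j$. The following holds for small enough $\beta>0$ and large enough $b'$, depending only on $j$. Let $B\ge1$ and $v>0$. Let $Z$ be a set of at most $Bv$ points, in dimension at least $j$, with at most $B^t$ points on each $t$-flat, $0\le t<j$. Then
\[
\sum_\Lambda|Z\cap\Lambda|=O\big(B^j\log^{b'}(2+v)\big),
\]
where the sum is over the $(j-1)$-flats $\Lambda$ such that $Z\cap\Lambda$ is $\beta$-spread of rank $j$ and has at least $v$ points.
\end{lemma}

\begin{proof}
For $j=1$ the sum is empty unless $v\le1$, and then it is at most $|Z|\le B$. For $j\ge2$, a generic projection lets us assume that $Z\subset\R^j$. For $w\in\{1,2,4,\dots\}$, let $H_w$ consist of the hyperplanes in the sum with $w\le|Z\cap\Lambda|<2w$. Suppose that $H_w\ne\emptyset$, so that $v/2<w\le B^{j-1}$. Put $E=|Z|/w\le Bv/w\le2B$ and $r=|H_w|/E$. We claim that
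\begin{equation}\label{eq:wr}
wr=O\big(B^{j-1}\log^{b'}(2+w)\big).
\end{equation}

Theorem~\ref{thm:ET} gives $r=O(E^{j-1}/w+E^{j-2})$. This proves~\eqref{eq:wr} if $E\ge w$. If $E<w$, it gives $r=O(w^{j-2})$. The claim is clear if $r$ is below the constant $C$ of Theorem~\ref{thm:main}. Otherwise we apply that theorem to $Z$ and $H_w$, with $k=w$. We have $\ell_2\le2\beta w\le\gamma w$, so, taking $q=s$, for some $s\le j$ we get
\[
B^{j-s}\ge\ell_s=\Omega\left(\frac{wr}{E^{s-1}\log^b r}\right).
\]
This again gives~\eqref{eq:wr}.

Hence $H_w$ contributes at most $2wrE=O\big(B^j(v/w)\log^{b'}(2+w)\big)$. Summing over the powers of two $w>v/2$ proves the lemma.
\end{proof}

\paragraph*{Using hierarchical cuttings}
We need partitions that are nested, and obtain them from the following result.

\begin{theorem}[Chazelle~\cite{Ch}]\label{thm:Ch}
For every $s$ there is $\rho>1$ such that any $N$ hyperplanes in general position in $\R^s$ admit subdivisions $\Xi_0=\{\R^s\},\Xi_1,\Xi_2,\dots$ of $\R^s$, each refining the previous one, where $\Xi_i$ consists of $O(\rho^{is})$ closed, possibly unbounded, simplices, and the interior of each of them meets at most $N/\rho^i$ of the hyperplanes.
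\end{theorem}

Say that a hyperplane \emph{splits} a finite set if it contains some but not all of its points. Members of a multiset are always counted with multiplicity.

\begin{lemma}\label{lem:nested}
Let $X$ be a set of $m$ points in $\R^s$, let $\F$ be a multiset of at most $n$ hyperplanes, and let $a\ge0$ be an integer. There are partitions $\Pi_0=\{X\},\Pi_1,\dots,\Pi_a$ of $X$, each refining the previous one, such that $\Pi_i$ has $O(\rho^{is})$ parts, and each part has at most $\max\{1,2m/\rho^{is}\}$ points and is split by at most $2n/\rho^i$ members of $\F$.
\end{lemma}

\begin{proof}
For each $F\in\F$ take two hyperplanes close to $F$, one on each side, so that each point of $X\cap F$ is strictly separated from each point of $X\setminus F$ by one of them. This is an open condition, so we may put the new hyperplanes in general position and apply Theorem~\ref{thm:Ch} to them. Assign each point of $X$ to a nested sequence of simplices that contain it. If $F$ splits the set assigned to a simplex, then one of its two hyperplanes meets the interior of the simplex.

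Order $X$ so that the set assigned to each simplex of $\Xi_0,\dots,\Xi_a$ is an interval. At level $i$, cut $X$ also into consecutive blocks whose length is the least of $1,2,4,\dots$ that is at least $m/\rho^{is}$ (the last block may be shorter). Let $\Pi_i$ be the common refinement of these two partitions. Both consist of intervals, so $\Pi_i$ has $O(\rho^{is})$ parts. Both are nested as $i$ varies, and hence so are the $\Pi_i$.
\end{proof}

We can now prove the incidence bound behind the theorem.

\begin{proposition}\label{prop}
Let $2\le q\le s$, and assume that Theorem~\ref{thm:main} holds in all dimensions below $s$. There are $K\ge1$ and $b>0$, depending only on $s$, with the following property. Let $X$ be a set of $m$ points in $\R^s$, let $\F$ be a multiset of at most $n$ hyperplanes, and let $k>0$ be real. Assume that
\begin{itemize}
\item[(i)] every point of $X$ lies on at least $k$ members of $\F$, and any two points lie on at most $k/2$ common members;
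\item[(ii)] any $q$ affinely independent points of $X$ lie on at most $\ell$ common members.
\end{itemize}
Put $D=n/k$, $r=m/D$ and $R=r^{1/(s-1)}$, and assume that $r\ge3$. For $F\in\F$, let $\omega(F)$ be the minimum of $|(X\cap F)\setminus\Lambda|$ over all $(s-2)$-flats $\Lambda$. Then
\[
\sum_{F\in\F}\omega(F)\le K\big(mk+\mu\, m\ell\,(D/R)^{q-1}\big),
\]
where $\mu=\log^b r$ if $q=s\ge3$, and $\mu=1$ otherwise.
\end{proposition}

\begin{proof}
We first show that flats contain few points. Suppose that at most $N$ members of $\F$ meet a nonempty set $Z\subseteq X$; then $N\ge k$. We claim that
\begin{equation}\label{eq:apriori}
|Y|\le(2N/k)^t\qquad\text{for every } Y\subseteq Z\text{ of rank at most } t+1 .
\end{equation}
This is clear if $|Y|\le1$, and in particular if $t=0$. Otherwise, by~(i), each point of $Y$ lies on at least $k/2$ members that split $Y$, and each such member meets $Y$ in a set of rank at most $t$. By induction on $t$ we get $|Y|k/2\le N(2N/k)^{t-1}$, which is~\eqref{eq:apriori}. In particular, $m\le(2D)^s$, and so $R\le4D$.

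\smallskip
\emph{The hierarchy.} Define the integer $a$ by $\rho^a\le R<\rho^{a+1}$, and take the partitions of Lemma~\ref{lem:nested}. For $0\le i\le a$ put
\[
R_i=\rho^i,\qquad D_i=\frac{D}{R_i},\qquad L_i=(a-i+1)^2,\qquad v_i=\frac{(R/R_i)^{s-1}}{L_i},\qquad B_i=8L_iD_i .
\]
Then $D_i\ge1/4$, $B_{i-1}=O(B_i)$, $\log(2+v_i)=O(L_i)$, and $m/R_i^s=L_iv_iD_i\ge1/4$. Hence each of the $O(R_i^s)$ parts $Z\in\Pi_i$ satisfies $|Z|\le B_iv_i$. If $|Z|\ge2$, then at most $2kD_i$ members of $\F$ split $Z$ and at most $k/2$ contain it. So at most $4kD_i$ members meet $Z$, and by~\eqref{eq:apriori} each $t$-flat contains at most $B_i^t$ points of $Z$.

Call $F\in\F$ \emph{wide} in a part $Z$ of level $i$ if $|(Z\cap F)\setminus\Lambda|\ge v_i$ for every flat $\Lambda$ of dimension at most $q-2$. Let $\Lambda$ be spanned by $j$ affinely independent points of $X$, where $1\le j<q$. Then, for $Z\in\Pi_i$,
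\begin{equation}\label{eq:extend}
\#\{F\in\F:\ F\supseteq\Lambda,\ F\text{ is wide in }Z\}\le\ell B_i^{q-j}.
\end{equation}
Indeed, choosing one point at a time, we find in each such $F$ at least $v_i^{q-j}$ sequences of $q-j$ points of $Z$ that extend the given $j$ points to an independent set. There are at most $(B_iv_i)^{q-j}$ sequences, and by~(ii) each is found at most $\ell$ times.

\smallskip
\emph{The count.} If $F$ is not wide in $X$ at level $0$, then $\omega(F)<v_0\le r$. Such members contribute at most $nr=mk$ to the sum. For the other members we bound the number of all incidences $(x,F)$. Write
\[
W=m\ell\,(D/R)^{q-1}=\ell D^qR^{s-q},
\]
and let $Z_i$ be the part of $\Pi_i$ that contains $x$. By~\eqref{eq:extend} with $\Lambda=\{x\}$, there are at most $m\ell B_a^{q-1}=O(W)$ incidences with $F$ wide in $Z_a$. For each remaining incidence there is a level $i\ge1$ such that $F$ is wide in $Z_{i-1}$ but not in $Z_i$. We distinguish three cases.

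\smallskip
\emph{Case 1: $Z_i=\{x\}$.} By~\eqref{eq:extend}, level $i$ has $O(R_i^s\ell B_i^{q-1})=O(\ell D^{q-1}R_i^{s-q+1}L_i^{q-1})$ such incidences. As $s-q+1\ge1$, the sum over $i$ is $O(\ell D^{q-1}R^{s-q+1})$. This is $O(W)$ because $R\le4D$.

\smallskip
\emph{Case 2: $|Z_i|\ge2$ and $|Z_i\cap F|<2v_i$.} Level $i$ has $O(R_i^s\cdot kD_i\cdot v_i)=O(mk/L_i)$ such incidences, and the sum over $i$ is $O(mk)$.

\smallskip
\emph{Case 3: $|Z_i|\ge2$ and $|Z_i\cap F|\ge2v_i$.} Fix $\beta$ and $b'$ that are valid in Lemma~\ref{lem:flats} for all $j<s$. Since $F$ is not wide in $Z_i$, some flat in $F$ of dimension at most $q-2$ contains more than half of $Z_i\cap F$. Apply Lemma~\ref{lem:core} to the points of $Z_i$ on that flat. We get a $(j-1)$-flat $\Lambda\subseteq F$, with $1\le j<q$, such that $Z_i\cap\Lambda$ is $\beta$-spread of rank $j$ and
\[
|Z_i\cap\Lambda|\ge\tfrac12\beta^s|Z_i\cap F|\ge\beta^sv_i .
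\]
For a fixed part $Z_i$, each $\Lambda$ arises from $O(\ell B_i^{q-j})$ members $F$, by~\eqref{eq:extend} applied to $Z_{i-1}$. Each of them has $O(|Z_i\cap\Lambda|)$ incidences in $Z_i$. Lemma~\ref{lem:flats}, with $v=\beta^sv_i$ and $B=\beta^{-s}B_i$, thus bounds the contribution of $Z_i$ by
\[
\sum_{j<q}O\big(\ell B_i^{q-j}\cdot B_i^jL_i^{b'}\big)=O\big(\ell D_i^qL_i^{q+b'}\big).
\]
Level $i$ therefore contributes $O\big(W(R_i/R)^{s-q}L_i^{q+b'}\big)$. If $q<s$, the sum over $i$ is $O(W)$. If $q=s$, it is $O(W\log^b r)$ for a suitable $b$. Finally, if $q=s=2$, then $\Lambda$ is a point. In that case $\beta^sv_i\le1$, so $a-i=O(1)$, and the sum is again $O(W)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume the theorem in all dimensions below $d$; for $d=2$ nothing is assumed. Choose coordinates in which no hyperplane of $H$ is vertical. Standard duality turns $H$ into a set $X$ of $m$ points, and each $p\in P$ into a hyperplane $p^*$. Any $q$ affinely independent points of $X$ represent hyperplanes with linearly independent equations, whose intersection is empty or a $(d-q)$-flat. So they lie on at most $\ell_q$ common hyperplanes $p^*$.

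Mark exactly $k$ points of $P$ on each $h\in H$, and let $Y_p\subseteq X\cap p^*$ represent the hyperplanes on which $p$ is marked. Then $\sum_p|Y_p|=mk$. By Lemma~\ref{lem:core}, each nonempty $Y_p$ has a $\frac12$-spread subset $Y_p'$ with at least $2^{1-d}|Y_p|$ points. Put $\delta=2^{1-d}/d$. For some $s\in\{1,\dots,d\}$, the set $P'$ of points $p$ for which $Y'_p$ has rank $s$ satisfies
\[
\sum_{p\in P'}|Y'_p|\ge\delta mk=\delta rn .
\]
For $s=1$ the left-hand side is at most $n$. So $s\ge2$, provided that $C>1/\delta$.

Let $K$ and $b$ be valid in Proposition~\ref{prop} in all dimensions up to $d$. Put $\eta=\delta/(8K)$ and $\gamma=\eta/2$, and assume that $\ell_2\le\gamma k$. Let $X'$ consist of the points that belong to at least $\eta k$ of the sets $Y'_p$, $p\in P'$. Then $\sum_{p\in P'}|Y'_p\setminus X'|\le\eta mk$. No point belongs to more than $k$ of the sets, so $|X'|\ge\delta m/2$.

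Take a generic projection $\pi$ of $X$ to $\R^s$. For $p\in P'$, the set $\pi(Y_p')$ spans a hyperplane $F_p$. If $x\in X$ and $\pi(x)\in F_p$, then $x$ is in the affine hull of $Y_p'$, and hence in $p^*$. So $\pi(X')$ and the multiset $\F=\{F_p:p\in P'\}$ satisfy conditions (i) and (ii) of Proposition~\ref{prop} for every $2\le q\le s$, with $\eta k$ in place of $k$ and with $\ell=\ell_q$. The new value of $r$ lies between $\eta\delta r/2$ and $r$, so it is at least $3$ if $C$ is large. Since $Y_p'$ is $\frac12$-spread of rank $s$, we have $\omega(F_p)\ge\frac12|Y_p'|-|Y_p'\setminus X'|$. Therefore
\[
\frac{\delta}{4}\,mk\le\sum_{p\in P'}\omega(F_p)\le\frac{\delta}{8}\,mk+O\left(\mu\,m\ell_q\left(\frac{n}{k\,r^{1/(s-1)}}\right)^{q-1}\right),
\]
which gives~\eqref{eq:main}.
\end{proof}

\paragraph*{Deriving the corollaries}
In both proofs $H$ is a finite set of $k$-rich hyperplanes of at least the assumed size, $D=n/k\ge1$, and $r=|H|/D\ge c\,(D^{d-1}k^{d-\alpha}+1)$.

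\begin{proof}[Proof of Corollary \ref{cor:low}]
Assume that $\ell_2\le\gamma k$, and take $s$ from Theorem~\ref{thm:main}. The lower bound on $\ell_2$ gives $r=O(D^{s-1})$. Since $r\ge cD^{q-2}$, we have $s\ge q$. Hence
\[
\ell_q=\Omega\big(k\,(r^{1/(d-1)}/D)^{q-1}\big).
\]
Here the logarithm, if present, has been absorbed in the power of $r$, because then $s=q<d$. It remains to note that $r^{1/(d-1)}/D\ge k^{(d-\alpha)/(d-1)}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:big}]
Let $\ell$ be the largest number of points on a $(d-2)$-flat. We may assume that $\ell\le\min\{\gamma,\beta_d\}\,k$. By the lower bound on $r$, it suffices to prove that
\begin{equation}\label{eq:goal}
\ell=\Omega\big(k\,r^{1/(d-2)}/D\big).
\end{equation}
Put $m=|H|$. Theorem~\ref{thm:ET} gives $cD^d/k\le m=O(D^d/k+D^{d-1})$. For large $c$ this forces $D\le k$ and $m=O(D^{d-1})$, and so $\log r=O(\log(2k))$. If Theorem~\ref{thm:main} gave $s=d$, we would have
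\[
1\ge\ell_d=\Omega\left(\frac{kr}{D^{d-1}\log^b(2k)}\right).
\]
For large $c$ this is false when $\alpha<d+1$, and also when $\alpha=d+1$ and the hypothesis includes the factor $\log^b(2k)$. In these cases $s\le d-1$, and~\eqref{eq:goal} follows from~\eqref{eq:main} with $q=2$.

Now let $d=3$ and $\alpha=4$, so that $r=O(D)$. In the dual space, the planes $p^*$ with at least $r/2$ points of $X$ carry at least $mk/2$ incidences. By Theorem~\ref{thm:ET}, summed over dyadic ranges of richness, those for which $X\cap p^*$ is $\beta_3$-spread of rank $3$ carry $O(m^3/r^3+m^2/r)=O(D^3)$ incidences. Each of the others has a $\beta_3$ fraction of its points on a line. This line has at least $\beta_3r/2\ge2$ points of $X$, and lies in at most $\ell$ planes $p^*$. By the Szemer\'edi--Trotter theorem~\cite{SzT}, all such lines together have $O(m^2/r^2+m)=O(D^2)$ incidences with $X$. Thus $mk=O(D^3+\ell D^2)$. As $mk\ge cD^3$, we get $\ell=\Omega(mk/D^2)$, which is~\eqref{eq:goal}.
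\end{proof}

\subsection{Upper bound constructions}

We need sets of any given size over a finite field that are evenly distributed with respect to flats of all dimensions at once. The polynomials and the elimination argument in the next proof are those of Dvir and Lovett~\cite{DL}.

\begin{lemma}\label{lem:evasive}
Let $p$ be a prime and $1\le g\le p^N$. There is a set $A$ of $g$ points in $\Fp^N$ with $O_N(1+gp^{t-N})$ points on each $t$-flat, for all $0\le t\le N$.
\end{lemma}

\begin{proof}
We may assume that $p>N$. Let $f=(f_1,\dots,f_N)$, where $f_i(x)=\sum_{j=1}^N j^{i-1}x_j^{N+1-j}$. We claim that $(f_1,\dots,f_t)$ takes each value at most $N!$ times on any $t$-flat $U$, $t\ge1$.

By Gaussian elimination, $U$ is parametrized by $t$ coordinates $x_j$, $j\in J$, so that every other $x_l$ is an affine function of the $x_j$ with $j\in J$ and $j<l$. Inverting a Vandermonde matrix, we rewrite a system $f_1=c_1,\dots,f_t=c_t$ as
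\[
x_j^{N+1-j}=c'_j+\sum_{l\notin J}c_{jl}\,x_l^{N+1-l}\qquad(j\in J).
\]
Give $x_j$ the weight $1/(N+1-j)$, for $j\in J$. On $U$ the left-hand sides have weighted degree $1$, and the right-hand sides have smaller weighted degree. By repeated substitution, every function on the solution set is a linear combination of the monomials $\prod_{j\in J}x_j^{e_j}$ with $e_j<N+1-j$. There are at most $N!$ such monomials, and the claim follows.

Let $S$ consist of the first $g$ vectors of $\Fp^N$ in lexicographic order. By averaging, some translate $S'$ of $S$ has $|f^{-1}(S')|\ge g$. Take $g$ points of $f^{-1}(S')$ as $A$. The first $t$ coordinates take $\lceil gp^{t-N}\rceil$ values on $S'$, so a $t$-flat contains at most $N!\lceil gp^{t-N}\rceil$ points of $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Put $N=s-1$, $\kappa=(4s)^{-2}$ and $D=n/k\ge1/\theta$. For small $c_0$ there is a prime $p$ with $\kappa/(2\theta)\le p\le\kappa/\theta$, and $T:=\lfloor(D-1)/2\rfloor\ge D/4$. Take $A$ from Lemma~\ref{lem:evasive}, with $g=\min\{k,p^N\}$. Choose positive integers $w_x\le2k/g$, $x\in A$, with sum $k$. If $s=d$, the hypothesis gives $k\le p^N$, so all $w_x$ equal $1$.

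For $x\in A$, the lattice of integer vectors congruent modulo $p$ to a multiple of $(1,x)$ has index $p^N$ in $\Z^s$. By Minkowski's theorem it contains a vector $a_x\ne0$ with $\|a_x\|_\infty\le p^{N/s}<p$. Modulo $p$, this vector is a nonzero multiple of $(1,x)$.

We use homogeneous coordinates $(a,\tau,z)\in\R^s\times\R\times\R^{d-s}$. For each $x\in A$ and each integer $\tau$ with $|\tau|\le T$, take $w_x$ vectors $(a_x,\tau,z)$. Choose them so that the coordinates of all the $z$'s together are algebraically independent over $\mathbb Q$. We get $k(2T+1)\le n$ distinct projective points.

Let $H$ consist of the hyperplanes $\tau=\langle y,a\rangle$, for $y\in\Z^s$ with $\|y\|_\infty\le T/(sp^{N/s})$. Each of them contains exactly $w_x$ points for every $x$, and so is $k$-rich. Their number is at least
\[
\left(\frac{T}{sp^{N/s}}\right)^s\ge\frac{D^s}{(4s)^sp^N}\ge D^s\theta^N=\frac{rn}{k}.
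\]

A $(d-q)$-flat is a linear subspace $U$ of dimension $d+1-q$. Let $V$ be the subspace $a=0$, $\tau=0$. Suppose first that $U\not\supseteq V$. Then $U$ satisfies a linear equation that expresses one coordinate of $z$ through the other $d$ homogeneous coordinates. If $d+1$ of our points satisfied it, their $(d+1)(d-s)$ independent $z$-coordinates would lie in a field generated by $(d+1)(d-s-1)+d$ numbers, which is one too few. So $U$ contains at most $d$ points.

Suppose now that $U\supseteq V$, so that $U/V$ has dimension $s+1-q$. If $q>s$, then $U$ contains none of our points. If $q=s$, all its points come from one pair $(x,\tau)$, so there are at most $2k/g=O(1+k\theta^{s-1})$ of them. Finally, let $q<s$ and let $U$ lie in a hyperplane of $H$. The vectors $a_x$ that occur in $U$ have linear rank at most $s+1-q$ over $\mathbb Q$, and hence also modulo $p$. The corresponding points $x$ thus lie on an $(s-q)$-flat of $\Fp^N$. As $x$ determines $\tau$, the number of points in $U$ is
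\[
O\big((k/g)(1+gp^{1-q})\big)=O(1+k\theta^{q-1}).
\]

Pass to an affine chart that contains all the points. Add points one at a time until there are $n$, each outside all proper flats spanned by the earlier ones. This adds at most $d$ points to any proper flat.
\end{proof}

\paragraph*{Consequences}
Let $d\ge3$ and $r\ge1$. There are $n$ points with at least $rn/k$ $k$-rich hyperplanes and with
\[
O\big(\min\{k,\ 1+rk^2/n\}\big)
\]
points on \emph{every} $(d-2)$-flat. If $rk/n\le c_0$, this is Theorem~\ref{thm:sharp} with $s=2$. Otherwise put $k$ points on a $(d-2)$-flat and add the others generically. Now take $r=c(1+n^{d-1}k^{1-\alpha})$, for any constant $c\ge1$. For $d=3$ the bound matches~\eqref{eq:big} for all $n$ and $k$. For any $d$ and $n=\lceil k^{(\alpha-1)/(d-1)}\rceil$ it matches~\eqref{eq:PS}. In both cases the implied constant depends on $c$.

We also verify~\eqref{eq:M}. For the upper bound, solve~\eqref{eq:main} for $r$; the case $q=2$ shows that $\log r=O(\log n)$. For the lower bound, parallel hyperplanes give the term $n/k$. For the term with index $s$, take $\theta=\varepsilon\min_{2\le q\le s}(\lambda_q/k)^{1/(q-1)}$, with a small constant $\varepsilon$, and $r=(\theta n/k)^{s-1}$. If $r\ge1$, Theorem~\ref{thm:sharp} gives this term. If $r<1$, the term is $O(n/k)$.

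\section{The case of spheres}

As in~\cite{PS}, the results carry over to spheres. The case $q=2$ of the next statement is the sphere theorem of that paper.

\begin{theorem}
Let $2\le q\le d-1$ and $\alpha\ge d+1$. Suppose that $n$ points in $\R^d$ have at least $c\big(n^{d+1}/k^\alpha+(n/k)^{q-1}\big)$ $k$-rich $(d-1)$-spheres, where $c=c(d)$ is large. Then either some $(d-2)$-sphere contains $\Omega(k)$ of the points, or some $(d-q)$-sphere contains $\Omega\big(k^{1-(\alpha-d-1)(q-1)/d}\big)$ of them.
\end{theorem}

\begin{proof}
The map $x\mapsto(x,\|x\|^2)$ takes the spheres to sections of a paraboloid in $\R^{d+1}$ by nonvertical hyperplanes. Run the proof of Corollary~\ref{cor:low} with $H$ chosen among these hyperplanes. The flat that it produces is an intersection of members of $H$, so it is nonvertical. A nonvertical $(t+1)$-flat meets the paraboloid in the image of a $t$-sphere, or in at most one point.
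\end{proof}

\section{Discussion}

Two gaps remain. The first is the factor $\log^b r$ for $q=s\ge3$. It arises because the bounds for the successive levels in Case~3 no longer decay geometrically. We expect that it can be removed, which would give Corollary~\ref{cor:big} for $\alpha=d+1$ in every dimension without the extra logarithm.

The second concerns the meaning of tightness. Theorem~\ref{thm:main} finds flats that lie in the rich hyperplanes, and for such flats Theorem~\ref{thm:sharp} matches it. For $q<s$, our examples may have heavier $(d-q)$-flats that lie in no hyperplane of $H$. So if an arbitrary $(d-2)$-flat is allowed, we determine the answer in $\R^3$ for $3\le\alpha\le4$, and in every dimension at $n\approx k^{(\alpha-1)/(d-1)}$, but not in general. The simplest case that we leave open is the largest number of $k$-rich planes for $n$ points in $\R^3$ with no three collinear, where the upper bound is $O(n^3/k^5+n/k)$.

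\end{document}
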